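\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{ex}[dfn]{Example}
\newtheorem{prob}[dfn]{Problem}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Image}{\mathrm{Im}}
\begin{document}
\title[A LEFSCHETZ THEOREM FOR NOETHER--LEFSCHETZ DIVISORS]{A LEFSCHETZ THEOREM FOR NOETHER--LEFSCHETZ DIVISORS ON MODULI SPACES OF K3 SURFACES}
\author{Claude}
\date{Autonomous unpublished manuscript}
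\begin{abstract}
We determine the kernel of the restriction of the rational Picard group of the moduli space of quasi-polarized K3 surfaces of genus $g$ to a single irreducible Noether--Lefschetz divisor of discriminant $\Delta>2g-2$. It is spanned by the Noether--Lefschetz divisors disjoint from the given one. In particular, the restriction is injective for the nodal divisor and whenever $\Delta>(g-1)^2$. The first bound is asymptotically optimal and the second is attained. The description of the kernel extends to orthogonal modular varieties such as the period spaces of cubic fourfolds and of hyperK\"ahler manifolds of $\mathrm{K3}^{[k]}$-type.
\end{abstract}
\maketitle

\section{INTRODUCTION}
\subsection{Motivation and Results}
Oda \cite{Oda} asked whether Shimura subvarieties satisfy an analogue of the Lefschetz hyperplane theorem. Positive answers were given by Harris and Li \cite{HL} and Venkataramana \cite{Ven}, and for non-compact orthogonal Shimura varieties by Nair and Rai \cite{NR}. These theorems are virtual: a non-zero cohomology class of small degree survives on \emph{some} Hecke translate of the subvariety. They do not describe the restriction to a subvariety given in advance.

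We consider the moduli space $\F_g$ of quasi-polarized K3 surfaces of genus $g\geq 2$. It is an orthogonal modular variety of dimension $19$. Bergeron, Li, Millson and Moeglin \cite{BLMM} proved the conjecture of Maulik and Pandharipande \cite{MP} that $\Pic(\F_g)_\QQ=H^2(\F_g,\QQ)$ is spanned by Noether--Lefschetz divisors. Its dimension grows like $19g/24$ \cite{Bru02b}. The cone spanned by these divisors is studied in \cite{BBFW}, and their extension to the Baily--Borel compactification in \cite{HLMY}, \cite{LY}. In degree two, the non-virtual form of Oda's question is the following.

\begin{prob}\label{problem}
Let $Z\subset\F_g$ be an irreducible Noether--Lefschetz divisor. Which line bundles on $\F_g$ become torsion on $Z$? For which $Z$ are these only the torsion line bundles?
\end{prob}

The classical theorem does not apply, since $Z$ is not ample in general. It can be disjoint from other Noether--Lefschetz divisors, and these lie in the kernel of the restriction. We prove that they account for the whole kernel as soon as the discriminant of $Z$ exceeds the degree of the K3 surfaces.

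An irreducible Noether--Lefschetz divisor $Z$ parametrizes pairs $(S,H)$ such that $\Pic(S)$ contains a primitive sublattice $\ZZ H\oplus\ZZ B$ with a given Gram matrix
\begin{equation}\label{gram}
\begin{pmatrix}2g-2&d\\ d&2h-2\end{pmatrix},\qquad \Delta:=d^2-4(g-1)(h-1)>0.
\end{equation}
We write $Z=Z_{\Delta,d}$. The orthogonal complement $K$ of this lattice in the K3 lattice defines a modular variety $X_K$ and a finite morphism $\nu:X_K\to\F_g$ with image $Z$. We call $Z_{4g-4,0}$ the nodal divisor and $Z_{1,1}$ the unigonal divisor. For an integer $a$, let $r(a)$ be the distance from $a$ to $(2g-2)\ZZ$.

\begin{thm}\label{mainintro}
Let $Z=Z_{\Delta,d}\subset\F_g$ with $\Delta>2g-2$. Then the kernel of
\[\nu^*:\Pic(\F_g)_\QQ\to\Pic(X_K)_\QQ\]
is spanned by the Noether--Lefschetz divisors disjoint from $Z$. Its dimension is the number of pairs of integers $(\delta,j)$ such that
\begin{equation}\label{count}
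0\leq j\leq g-1,\qquad \delta\equiv j^2 \pmod{4g-4},\qquad 0<\delta\Delta\leq r(jd)^2.
\end{equation}
\end{thm}

The restriction to $Z$ itself then has the same kernel. Thus $Z$ behaves like a general member of a big and base point free linear system, as in the theorem of Ravindra and Srinivas \cite{RS}.

\begin{cor}\label{corintro}
Assume that $\Delta>(g-1)^2$, or that $d=0$. For example, $Z=Z_{\Delta,d}$ may be the nodal divisor. Then the following hold.
\begin{enumerate}
\item The map $\nu^*$ is injective.
\item Every prime divisor on $\F_g$ meets $Z$.
\item A morphism from $\F_g$ to a projective variety which contracts $Z$ to a point is constant.
\end{enumerate}
\end{cor}

Neither bound on $\Delta$ can be relaxed, in the following sense.

\begin{prop}\label{sharpintro}
\begin{enumerate}
\item Let $g\geq3$. For $Z_{(g-1)^2,\,g-1}$, statements {\rm(1)} and {\rm(2)} of Corollary \ref{corintro} fail.
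\item Let $c<1$. For infinitely many $g$, there is a divisor $Z_{\Delta,d}$ with $\Delta>c(2g-2)$ such that $\Ker\,\nu^*$ is not spanned by Noether--Lefschetz divisors disjoint from it.
\end{enumerate}
\end{prop}

We treat only degree two and rational coefficients. For the finitely many divisors with $\Delta\leq 2g-2$ in each genus, we do not determine the kernel.

\subsection{From other lattices}
Theorem \ref{mainintro} is a special case of a theorem on even lattices $L$ of signature $(2,n)$. Let $X_L$ be the associated modular variety, and let $\ell(L)$ be the minimal number of generators of $L^\vee/L$.

\begin{thm}[Theorem \ref{main}]\label{latticeintro}
Assume that $n\geq6$ and $\ell(L)\leq n-5$. Let $\lambda\in L^\vee$ be a primitive vector with $(\lambda,\lambda)<-1$, and put $K=L\cap\lambda^\perp$. Then the kernel of $\Pic(X_L)_\QQ\to\Pic(X_K)_\QQ$ is spanned by Heegner divisors disjoint from the image of $X_K$.
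\end{thm}

By work of Borcherds \cite{Bor98} and Bruinier \cite{Bru02a}, relations among Heegner divisors come from vector valued modular forms of negative weight. Restriction to $X_K$ multiplies such a form by a matrix $\Theta(\tau)$ of unary theta series, as in the work of Schofer \cite{Sch} and Ma \cite{Ma}. Our task is to divide by this matrix. We identify its transpose with the evaluation map at the origin for a semistable bundle of slope $-(\lambda,\lambda)$ on an elliptic curve. If the slope is greater than one, the evaluation is surjective, and division by the odd Jacobi theta function describes its kernel. This division is a familiar device for Jacobi forms; for their restriction to the origin, see \cite{EZ} and \cite{AB}. A growth estimate then shows that the modular form in question takes its values in the image of $\Theta(\tau)$.

\subsection{Plan of the paper}
Section 2 collects the facts we need on lattices, Heegner divisors and modular forms. In Section 3, we prove the division theorem and Theorem \ref{latticeintro}, and we give examples. Theorem \ref{mainintro}, Corollary \ref{corintro} and Proposition \ref{sharpintro} are proved in Section 4.

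\subsection{Notation}
All varieties are complex. Let $\HH$ be the upper half plane. We put $\mathbf{e}(z)=e^{2\pi iz}$. For $\tau\in\HH$ and $a\in\QQ$, we write $q^a=\mathbf{e}(a\tau)$, and $y$ is the imaginary part of $\tau$. The hyperbolic plane is denoted by $U$. For a finite set $D$, the space $\CC[D]$ has the basis $(\ee_\gamma)_{\gamma\in D}$, which is orthonormal for the standard Hermitian norm.

\section{PRELIMINARY}
\subsection{Lattices}
Let $L$ be an even lattice of signature $(2,n)$. We put $D_L=L^\vee/L$ and $Q(x)=-(x,x)/2$. Let $\D_L$ be a component of
\[\{[z]\in\mathbb{P}(L\otimes\CC)\mid (z,z)=0,\ (z,\bar z)>0\}.\]
Let $\Gamma_L$ be the group of isometries of $L$ which preserve $\D_L$ and act trivially on $D_L$. We put $X_L=\Gamma_L\backslash\D_L$.

\begin{lem}[{\cite[Corollary 1.13.5]{Nik}}]\label{split}
An indefinite even lattice $M$ with $\mathrm{rk}\,M\geq\ell(M)+3$ has $U$ as an orthogonal summand.
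\end{lem}

\begin{lem}[Eichler's criterion, {\cite[Proposition 3.3]{GHS}}]\label{eichler}
Assume that $L$ contains $U^{\oplus2}$. Then the $\Gamma_L$-orbit of a primitive vector $x\in L^\vee$ is determined by $Q(x)$ and the class of $x$ in $D_L$.
\end{lem}

\subsection{Heegner divisors and modular forms}
Let $\omega\in\Pic(X_L)_\QQ$ be the class of the Hodge bundle. If $n\geq3$, the Baily--Borel boundary has codimension at least two. So general complete intersection curves are contained in $X_L$. It follows that $\omega$ and all non-zero effective divisors have non-zero classes in $\Pic(X_L)_\QQ$, and that regular functions on $X_L$ are constant.

\begin{dfn}
For $\gamma\in D_L$ and $0<\mu\in Q(\gamma)+\ZZ$, the Heegner divisor $H_L(\mu,\gamma)$ is the $\Gamma_L$-invariant divisor
\[\sum_{x\in\gamma+L,\ Q(x)=\mu}x^\perp\]
on $\D_L$. A principal part is a finite sum $P=\sum c(\mu,\gamma)q^{-\mu}\ee_\gamma$ over such pairs, with complex coefficients $c(\mu,\gamma)=c(\mu,-\gamma)$. We put
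\[H_L(P)=\sum c(\mu,\gamma)[H_L(\mu,\gamma)]\in\Pic(X_L)_\CC.\]
\end{dfn}

Let $\rho_L$ be the Weil representation of $\mathrm{Mp}_2(\ZZ)$ on $\CC[D_L]$, as in \cite{Bor98}. It is unitary. Let $M^!_k(\rho_L)$ be the space of weakly holomorphic modular forms of weight $k$ for $\rho_L$. For a $q$-series $f$, we denote by $\pr(f)$ the sum of its terms with negative exponent.

\begin{thm}\label{known}
Assume that $n\geq3$ and that $L$ contains $U^{\oplus2}$.
\begin{enumerate}
\item {\rm(\cite{BLMM})} The space $\Pic(X_L)_\QQ$ is spanned by $\omega$ and the Heegner divisors.
\item {\rm(\cite[Theorem 13.3]{Bor98}, \cite[Theorem 5.12]{Bru02a})} For a principal part $P$, we have $H_L(P)\in\CC\omega$ if and only if $P=\pr(f)$ for some $f\in M^!_{1-n/2}(\rho_L)$.
\item {\rm(\cite{Bru02b}, together with (1))} Fix $n$, and let $L$ vary with $D_L$ cyclic. Then
\[\dim\Pic(X_L)_\QQ=\frac{n}{48}|D_L|+o(|D_L|).\]
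\end{enumerate}
\end{thm}

Statement (2) is usually formulated for integral coefficients. The version above follows because $M^!_{1-n/2}(\rho_L)$ has a basis with rational Fourier coefficients \cite{McG}.

\subsection{Restriction to a Heegner divisor}\label{restriction}
Fix a primitive vector $\lambda\in L^\vee$ with $m:=Q(\lambda)>0$, and put $K=L\cap\lambda^\perp$. The inclusion $\D_K\subset\D_L$ induces a finite morphism $\nu:X_K\to X_L$ with $\nu^*\omega=\omega$. Let $Z$ be its image.

For $x\in L^\vee$, let $x_K\in K^\vee$ be the orthogonal projection, and put $t(x)=-(x,\lambda)$. Then
\begin{equation}\label{pythagoras}
Q(x)=Q(x_K)+\frac{t(x)^2}{4m},\qquad t(x+\lambda)=t(x)+2m.
\end{equation}
Since $\lambda$ is primitive, we have $t(L)=\ZZ$. For each $\gamma\in D_L$, choose $t_\gamma$ with $t(\gamma+L)=t_\gamma+\ZZ$ and $|t_\gamma|\leq1/2$. The map $x\mapsto(x+L,t(x))$ is a bijection
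\begin{equation}\label{index}
L^\vee/K\ \longrightarrow\ \{(\gamma,t)\mid \gamma\in D_L,\ t\in t_\gamma+\ZZ\}.
\end{equation}
The projection $L^\vee\to K^\vee$ is surjective with kernel $\ZZ\lambda$. Hence
\begin{equation}\label{DK}
D_K=L^\vee/(K+\ZZ\lambda).
\end{equation}

\begin{dfn}
The theta contraction $\Theta(\tau):\CC[D_L]\to\CC[D_K]$ is given by
\[\Theta(\tau)\ee_\gamma=\sum_{x\in(\gamma+L)/K}q^{t(x)^2/4m}\,\ee_{x_K}.\]
\end{dfn}

\begin{prop}[\cite{Sch}, \cite{Ma}]\label{pullback}
Assume that $n\geq4$.
\begin{enumerate}
\item For $A\in\mathrm{Mp}_2(\ZZ)$ with automorphy factor $\sqrt{c\tau+d}$, we have
\[\Theta(A\tau)=\sqrt{c\tau+d}\ \rho_K(A)\,\Theta(\tau)\,\rho_L(A)^{-1}.\]
\item For a principal part $P$, we have $\nu^*H_L(P)\equiv H_K(\pr(\Theta P))$ modulo $\CC\omega$.
\end{enumerate}
\end{prop}
\begin{proof}
We recall the argument. Put $R=L\cap\QQ\lambda$. Then $\Theta$ is the equivariant pullback $\CC[D_L]\to\CC[D_K]\otimes\CC[D_R]$ attached to $K\oplus R\subset L$, followed by contraction with the theta series of $R(-1)$. This gives (1).

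The intersection $x^\perp\cap\D_K$ is $x_K^\perp$ if $Q(x_K)>0$, is $\D_K$ if $x_K=0$, and is empty otherwise. Only finitely many terms of $H_L(P)$ have $x_K=0$. They contribute a multiple of $\omega$, since $\D_K$ is cut out by the $\Gamma_K$-invariant linear form $(\,\cdot\,,\lambda)$. For $w\in K^\vee$ with $Q(w)>0$, the coefficient of $w^\perp$ is $\sum_{x_K=w}c(Q(x),x+L)$. By (\ref{pythagoras}), this is the coefficient of $q^{-Q(w)}\ee_w$ in $\Theta P$.
\end{proof}

\begin{dfn}
A pair $(\mu,\gamma)$ with $0<\mu\in Q(\gamma)+\ZZ$ is called small if $\mu\leq t_\gamma^2/4m$.
\end{dfn}

\begin{lem}\label{disjoint}
\begin{enumerate}
\item If $(\mu,\gamma)$ is small and $m>1/4$, then $H_L(\mu,\gamma)$ is disjoint from $Z$.
\item If $(\mu,\gamma)$ is not small and $K$ contains $U$, then there is a primitive vector $x\in L^\vee$ in $\gamma+L$ such that $Q(x)=\mu$ and $x^\perp$ meets $\D_K$.
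\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $x\in\gamma+L$ with $Q(x)=\mu$. Since $|t(x)|\geq|t_\gamma|$, we have $Q(x_K)\leq0$. Moreover $\mu\leq1/16m<m$, so $x\notin\ZZ\lambda$ and $x_K\neq0$. Thus $x^\perp\cap\D_K$ is empty.

(2) Take $x\in\gamma+L$ with $t(x)=t_\gamma$. Replace its component in $U\subset K$ by $(1,a)$, with $a\in\ZZ$. This changes neither $x+L$ nor $t(x)$, and it makes $x$ primitive. For a suitable $a$ we have $Q(x)=\mu$. Then $Q(x_K)>0$.
\end{proof}

\section{MAIN THEOREMS}
We keep the notation of Subsection \ref{restriction}.

\subsection{Theta contraction and bundles on elliptic curves}
In this subsection, we find equations for the image of $\Theta(\tau)$.

\begin{prop}\label{equations}
Assume that $m>1/2$. Then $\Theta(\tau)$ is injective for every $\tau\in\HH$. Moreover, there is a matrix $\Psi(\tau)$ of holomorphic functions on $\HH$ with the following properties.
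\begin{enumerate}
\item $\Ker\,\Psi(\tau)=\Image\,\Theta(\tau)$ for every $\tau\in\HH$.
\item $\Psi$ is periodic under translation by some positive integer.
\item There is a constant $C$ such that $\|\Psi(\tau)\|\leq Cy^{-1/2}$ for $y\leq1$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $\tau$. Let $V$ be the space of entire functions $\varphi=\sum\varphi_\gamma\ee_\gamma:\CC\to\CC[D_L]$ such that
\begin{equation}\label{functional}
\varphi_\gamma(z+1)=\mathbf{e}(t_\gamma)\varphi_\gamma(z),\qquad
\varphi_\gamma(z+\tau)=\mathbf{e}(-m\tau-2mz)\varphi_{\gamma+\lambda}(z).
\end{equation}
By the first equation and (\ref{index}), there is a Fourier expansion
\begin{equation}\label{fourier}
\varphi(z)=\sum_{x\in L^\vee/K}a(x)\,q^{t(x)^2/4m}\,\mathbf{e}(t(x)z)\,\ee_{x+L}.
\end{equation}
The second equation says that $a(x+\lambda)=a(x)$. By (\ref{DK}), the map $\varphi\mapsto a$ identifies $V$ with the dual of $\CC[D_K]$. Under this identification, $\varphi\mapsto\varphi(0)$ is the transpose of $\Theta(\tau)$.

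The two equations in (\ref{functional}) are compatible, because $t_{\gamma+\lambda}\equiv t_\gamma+2m$ modulo $\ZZ$. So they define a vector bundle $\V$ of rank $|D_L|$ on $E=\CC/(\ZZ+\ZZ\tau)$ with $H^0(E,\V)=V$. Let $N$ be a positive integer annihilating $D_L$. Iterating (\ref{functional}), we get
\[\varphi_\gamma(z+N)=\varphi_\gamma(z),\qquad \varphi_\gamma(z+N\tau)=\mathbf{e}(-mN^2\tau-2mNz)\varphi_\gamma(z).\]
Hence the pullback of $\V$ to $\CC/(N\ZZ+N\ZZ\tau)$ is a direct sum of copies of a line bundle of degree $2mN^2$. Therefore $\V$ is semistable of slope $2m$.

Let $o\in E$ be the origin. The bundle $\V(-o)$ is semistable of slope $2m-1>0$, so $H^1(E,\V(-o))=0$ by Serre duality. Thus the evaluation at $o$ is surjective, and $\Theta(\tau)$ is injective.

The annihilator of $\Image\,\Theta(\tau)$ is $V_0=\{\varphi\in V\mid\varphi(0)=0\}$. To describe it, consider
\[\vartheta(z)=\sum_{s\in\frac12+\ZZ}(-1)^{s-1/2}q^{s^2/2}\mathbf{e}(sz).\]
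It has simple zeros exactly on $\ZZ+\ZZ\tau$, and it satisfies $\vartheta(z+1)=-\vartheta(z)$ and $\vartheta(z+\tau)=-\mathbf{e}(-\tau/2-z)\vartheta(z)$. Put $m'=m-1/2>0$. An element of $V_0$ vanishes on $\ZZ+\ZZ\tau$ by (\ref{functional}). So $V_0=\vartheta V'$, where $V'$ is the space of entire functions $\psi$ such that
\[\psi_\gamma(z+1)=-\mathbf{e}(t_\gamma)\psi_\gamma(z),\qquad
\psi_\gamma(z+\tau)=-\mathbf{e}(-m'\tau-2m'z)\psi_{\gamma+\lambda}(z).\]
By Fourier expansion again, $V'$ is spanned by the functions
\[\psi^{\gamma,u}(z)=\sum_{j\in\ZZ}(-1)^jq^{u_j^2/4m'}\mathbf{e}(u_jz)\,\ee_{\gamma+j\lambda},\qquad u_j=u+2m'j,\]
where $\gamma\in D_L$, $u\in t_\gamma+\frac12+\ZZ$ and $0\leq u<2m'$. This index set is finite and independent of $\tau$.

Let $\Psi(\tau)$ be the matrix whose rows are the coefficient vectors $a$ of the functions $\vartheta\psi^{\gamma,u}$ in (\ref{fourier}). Then (1) holds. We have the identity
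\[\frac{(t-u_j)^2}{2}+\frac{u_j^2}{4m'}-\frac{t^2}{4m}=\frac{(m't-mu_j)^2}{2mm'}.\]
So the coefficient $a(x)$ of $\vartheta\psi^{\gamma,u}$ equals
\[\sum_{j\in\ZZ,\ x\in\gamma+j\lambda+L}\pm\, q^{(m't(x)-mu_j)^2/2mm'}.\]
The exponent has the form $2mm'(j-j_0)^2$ with $j_0\in\QQ$. This gives (2). Comparison with a Gaussian integral gives (3).
\end{proof}

\subsection{The kernel of the restriction}
The following division theorem is the main step.

\begin{thm}\label{division}
Assume that $n\geq6$ and $m>1/2$. Let $P$ be a principal part for $L$. Suppose that $G\in M^!_{(3-n)/2}(\rho_K)$ satisfies $\pr(G)=\pr(\Theta P)$. Then $G=\Theta f$ for some $f\in M^!_{1-n/2}(\rho_L)$, and only small pairs occur in $P-\pr(f)$.
\end{thm}
\begin{proof}
Let $\varepsilon(\tau)$ be the distance from $G(\tau)$ to the subspace $\Image\,\Theta(\tau)$ of $\CC[D_K]$. By Proposition \ref{pullback} (1), we have $\Image\,\Theta(A\tau)=\rho_K(A)\,\Image\,\Theta(\tau)$. Since $\rho_K$ is unitary, the function $y^{(3-n)/4}\varepsilon(\tau)$ is invariant under $\mathrm{SL}_2(\ZZ)$.

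We have $\varepsilon(\tau)\leq\|G(\tau)-\Theta(\tau)P(\tau)\|$, and $G-\Theta P$ has no term of negative exponent. So $y^{(3-n)/4}\varepsilon(\tau)$ is bounded on the standard fundamental domain. By invariance, there is a constant $C'$ with
\[\varepsilon(\tau)\leq C'y^{(n-3)/4}\quad\text{for all }\tau\in\HH.\]
Take $\Psi$ as in Proposition \ref{equations}. For $y\leq1$, we obtain
\[\|\Psi(\tau)G(\tau)\|\leq\|\Psi(\tau)\|\,\varepsilon(\tau)\leq CC'y^{(n-5)/4}.\]
The function $\Psi G$ is holomorphic and periodic. Compute its Fourier coefficients on the horizontal line of height $y$, and let $y\to0$. As $n\geq6$, they all vanish. Hence $G(\tau)\in\Image\,\Theta(\tau)$ for every $\tau$.

Since $\Theta(\tau)$ is injective everywhere, $G=\Theta f$ for a unique holomorphic function $f:\HH\to\CC[D_L]$. By uniqueness and Proposition \ref{pullback} (1), $f$ transforms with weight $1-n/2$ under $\rho_L$. It is meromorphic at the cusp by Cramer's rule.

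Put $R=f-P=\sum R_\gamma\ee_\gamma$, and assume that $R\neq0$. Write $\ord$ for the order in $q$. Choose $\gamma$ for which
\[b:=\ord\,R_\gamma+t_\gamma^2/4m\]
is minimal. Take $x\in\gamma+L$ with $t(x)=t_\gamma$. The component of $\Theta R$ at $x_K$ is
\[\sum_{j\in\ZZ}R_{\gamma+j\lambda}\,q^{(t_\gamma+2mj)^2/4m}.\]
For $j\neq0$, the inequality $2m>1$ gives $|t_\gamma+2mj|>1/2\geq|t_{\gamma+j\lambda}|$. So the terms with $j\neq0$ have order greater than $b$, and this component has order exactly $b$. But $\Theta R=G-\Theta P$ has no term of negative exponent. Thus $b\geq0$. By the minimality of $b$, we get $\ord\,R_{\gamma'}\geq-t_{\gamma'}^2/4m$ for all $\gamma'\in D_L$, which is the last assertion.
\end{proof}

\begin{thm}\label{main}
Let $L$ be an even lattice of signature $(2,n)$ with $n\geq6$ and $\ell(L)\leq n-5$. Let $\lambda\in L^\vee$ be primitive with $m=Q(\lambda)>1/2$. Then the classes of $H_L(\mu,\gamma)$, for small pairs $(\mu,\gamma)$ taken up to $\gamma\mapsto-\gamma$, form a basis of the kernel of
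\[\nu^*:\Pic(X_L)_\QQ\to\Pic(X_K)_\QQ.\]
These divisors are disjoint from $Z$.
\end{thm}
\begin{proof}
We have $L/K\simeq\ZZ$, so (\ref{DK}) gives $\ell(K)\leq\ell(L)+1\leq n-4$. Applying Lemma \ref{split} twice, we see that both $L$ and $K$ contain $U^{\oplus2}$. So Theorem \ref{known} applies to both. It is enough to prove the statement with complex coefficients.

By Lemma \ref{disjoint} (1), the divisors in the statement are disjoint from $Z$. Hence their span $W$ lies in $\Ker\,\nu^*$.

Conversely, let $\xi\in\Ker\,\nu^*$. Write $\xi\equiv H_L(P)$ modulo $\CC\omega$. By Proposition \ref{pullback} (2), we have $H_K(\pr(\Theta P))\in\CC\omega$. By Theorem \ref{known} (2) for $K$, there is $G\in M^!_{(3-n)/2}(\rho_K)$ with $\pr(G)=\pr(\Theta P)$. Let $f$ be given by Theorem \ref{division}. Then $H_L(\pr(f))\in\CC\omega$ and $H_L(P-\pr(f))\in W$. So $\xi-a\omega\in W$ for some $a\in\CC$. Applying $\nu^*$, we get $a\omega=0$ on $X_K$. Hence $a=0$ and $\xi\in W$.

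Finally, suppose that $H_L(P)=0$ and that only small pairs occur in $P$. Then $P=\pr(f)$ for some $f\in M^!_{1-n/2}(\rho_L)$. A small pair satisfies $\mu\leq1/16m<1/8$. Let $\eta$ be the Dedekind eta function. Then $\eta^3f$ is a modular form for a unitary representation, it vanishes at the cusp, and its weight $(5-n)/2$ is negative. So $f=0$ and $P=0$. This proves the linear independence.
\end{proof}

Recall that the level of $L$ is the least positive integer $N$ with $NQ(L^\vee)\subset\ZZ$.

\begin{cor}\label{maincor}
In the setting of Theorem \ref{main}, assume that $\lambda\in L$, or that $m>N/16$, where $N$ is the level of $L$. Then $\nu^*$ is injective, every prime divisor on $X_L$ meets $Z$, and every morphism from $X_L$ to a projective variety which contracts $Z$ to a point is constant.
\end{cor}
\begin{proof}
If $\lambda\in L$, then $t_\gamma=0$ for all $\gamma$. If $m>N/16$, then $t_\gamma^2/4m<1/N\leq\mu$ for all $(\mu,\gamma)$. In both cases there is no small pair, so $\nu^*$ is injective. A prime divisor disjoint from $Z$ would give a non-zero element of $\Ker\,\nu^*$.

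If a morphism contracts $Z$ to a point, then the pullback of an ample line bundle lies in $\Ker\,\nu^*$, so it is torsion. As regular functions on $X_L$ are constant, so is the morphism.
\end{proof}

\subsection{Examples}
\begin{ex}
Let $L$ be the orthogonal complement of a polarization in the Beauville--Bogomolov--Fujiki lattice of a hyperK\"ahler manifold of $\mathrm{K3}^{[k]}$-type with $k\geq2$, or of $\mathrm{OG10}$-type. Then $n$ is $20$ or $21$, and $\ell(L)\leq2$. So Theorem \ref{main} applies in every degree and divisibility. In particular, $\Pic(X_L)_\QQ$ injects into the rational Picard group of the divisor defined by a $(-2)$-vector of divisibility one in $L$.
\end{ex}

\begin{ex}
For cubic fourfolds, we have $L=A_2(-1)\oplus U^{\oplus2}\oplus E_8(-1)^{\oplus2}$ and $N=3$. The divisor of discriminant $d$ in the period space \cite{Has} has $m=d/6$. By Corollary \ref{maincor}, the restriction to it is injective for every $d\geq6$. The only other divisor has $d=2$ and $m=1/3$. It is contracted to a point in the GIT moduli space \cite{Laz}, \cite{Loo}.
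\end{ex}

\section{MODULI SPACES OF K3 SURFACES}
Put $e=g-1$. We have $\F_g=X_L$ for $L=\langle-2e\rangle\oplus U^{\oplus2}\oplus E_8(-1)^{\oplus2}$. Here $n=19$, the level is $4e$, and $D_L=\ZZ/2e\ZZ$ with $Q(j)\equiv j^2/4e$ modulo $\ZZ$.

The lattice $L^\vee$ is the quotient of the K3 lattice by $\ZZ H$. So the primitive sublattice (\ref{gram}) corresponds to the primitive vector $\lambda=B-\frac{d}{2e}H\in L^\vee$. We have
\[m=\frac{\Delta}{4e},\qquad |t_j|=\frac{r(jd)}{2e}.\]
Hence the pair $(\delta/4e,j)$ is small if and only if $\delta\Delta\leq r(jd)^2$.

\begin{proof}[Proof of Theorem \ref{mainintro} and Corollary \ref{corintro}]
The condition $\Delta>2g-2$ means $m>1/2$. The small pairs, up to sign, are listed by (\ref{count}). So Theorem \ref{mainintro} follows from Theorem \ref{main}.

If $d=0$, then $\lambda\in L$ and $m\geq1$. If $\Delta>e^2$, then $m>4e/16$. We also have $m>1/2$ in this case: this is clear for $e\geq2$, and for $e=1$ the congruence $\Delta\equiv0,1\pmod4$ forces $\Delta\geq4$. So Corollary \ref{maincor} applies.
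\end{proof}

\begin{ex}
Let $g=7$ and $Z=Z_{25,5}$. The only solution of {\rm(\ref{count})} is $(\delta,j)=(1,1)$. So a class in $\Pic(\F_7)_\QQ$ vanishes on $Z$ if and only if it is a multiple of the unigonal divisor.
\end{ex}

\begin{proof}[Proof of Proposition \ref{sharpintro}]
(1) For $d=e$ and $\Delta=e^2$, the pair $(1/4e,1)$ is small and $m=e/4>1/4$. By Lemma \ref{disjoint} (1), the unigonal divisor is disjoint from $Z$. Its class is a non-zero element of $\Ker\,\nu^*$.

(2) Fix a real number $m_0$ with $\max(c/2,1/4)<m_0<1/2$. Let $e=p$ run over the odd primes. Quadratic Gauss sums modulo $4p$ with leading coefficient prime to $p$ are $O(\sqrt p)$. So by Weyl's criterion the numbers $d^2/4p$, for odd $d$ modulo $2p$, become equidistributed modulo $1$.

Choose an odd $d$ prime to $p$ such that the fractional part $m$ of $d^2/4p$ tends to $m_0$. Put $\Delta=4pm$ and $Z=Z_{\Delta,d}$. Then $\Delta>c(2g-2)$ for large $p$. The entries of (\ref{gram}) are coprime, so $D_K$ is cyclic of order $\Delta$, and $K$ contains $U^{\oplus2}$. By Theorem \ref{known} (3),
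\[\dim\Ker\,\nu^*\geq\frac{19}{48}\cdot2p-\frac{18}{48}\Delta+o(p)=\Bigl(\frac{19}{24}-\frac{3m_0}{2}\Bigr)p+o(p).\]

By Lemma \ref{eichler} and Lemma \ref{disjoint} (2), the number of irreducible Noether--Lefschetz divisors disjoint from $Z$ is at most the number of small pairs up to sign. The points $(j^2/4p,\,jd/2p)$, for $j$ modulo $2p$, become equidistributed in $(\mathbb{R}/\ZZ)^2$. Indeed, for a fixed non-trivial character and large $p$, the Weyl sum is either a Gauss sum of size $O(\sqrt p)$ or a vanishing geometric sum. Therefore the number of small pairs up to sign is
\[p\int_{-1/2}^{1/2}\frac{t^2}{4m_0}\,dt+o(p)=\frac{p}{48m_0}+o(p).\]
Since
\[\frac{19}{24}-\frac{3m_0}{2}-\frac{1}{48m_0}=\frac{(1-2m_0)(36m_0-1)}{48m_0}>0,\]
these divisors cannot span $\Ker\,\nu^*$ for large $p$.
\end{proof}

\end{document}
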